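# A short proof of Fish's theorem on linear equations in weakly mixing sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fish characterized the linear systems that are solvable in every weakly mixing set of natural numbers. We give a short proof of both directions. Sufficiency follows from two applications of one fact: an invariant measure dominated by an ergodic measure is a multiple of it. Necessity follows from a single random set, defined in one line. The proof uses no van der Corput lemma, no averages along cubes and no multiple ergodic theorem.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $[N]=\{1,\dots,N\}$. Let $T$ be the left shift on $\Omega=\{0,1\}^{\mathbb N}$, and let $C=\{\omega\in\Omega:\omega_1=1\}$. For $A\subset\mathbb N$ and $r\in\mathbb N$, put
$$\xi_r=(1_A(r),1_A(r+1),\dots)\in\Omega .$$
Then $T\xi_r=\xi_{r+1}$, and $r\in A$ if and only if $\xi_r\in C$. We call $A$ a **WM set** if
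$$\frac1N\sum_{r\le N}\delta_{\xi_r}\longrightarrow\mu, \tag{1}$$
where $(\Omega,\mu,T)$ is weakly mixing and $\mu(C)>0$. The number $\mu(C)$ is the density of $A$. Convergence of measures always means weak\* convergence, which here is convergence on every cylinder set.

The following is the main theorem of Fish's thesis [3, Theorem 1.4.1], published as [4, Theorem 1.3.1].

**Theorem 1 (Fish).** *Let $B\in\mathbb Q^{t\times k}$, $d\in\mathbb Q^t$ and $V=\{x\in\mathbb Q^k:Bx=d\}$. The following are equivalent.*

*(i) $V\cap A^k\neq\emptyset$ for every WM set $A$.*

*(ii) There are $a,b,f\in\mathbb N^k$ such that $na+mb+f\in V$ for all $n,m\in\mathbb N$, and, for all $i,j$,*
$$a_ib_j=a_jb_i\quad\Longrightarrow\quad(a_i,b_i,f_i)=(a_j,b_j,f_j). \tag{$*$}$$

Fish states $(*)$ using a partition of $[k]$. To recover his wording, group the indices by the value of $a_i/b_i$. The singleton classes make up his set $E$, and the other classes are his $F_1,\dots,F_l$. Allowing $f\in\mathbb Z^k$ changes nothing, since one can add a large multiple of $a$ to $f$.

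### Previous proofs

The only proofs I know are Fish's two versions [3, 4]. The later paper of Konieczny on WM sets [7] quotes the sufficiency direction from Fish.

For sufficiency, both versions apply the van der Corput lemma repeatedly. This produces correlations along cubes of growing dimension, which are controlled for most side lengths by an induction with several nested limits. The base case rests on a theorem about averages along cubes. In [3] this is Theorem 13.1 of Host and Kra [5]. In [4] it is quoted as a special case of the multiparameter polynomial ergodic theorem of Bergelson and McCutcheon.

For necessity, Fish constructs a normal set avoiding $ax=by+c$ when $a\ne b$. The construction in [3, §3.2] is a recursion over nested residue classes, followed by an analysis of chains of "ancestors". The equation $x-y=c$ requires a separate example.

### What is new

The contribution is the proof of Theorem 1, which is complete in Sections 2 and 3.

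* **Sufficiency.** We average over the square $[N]^2$ and take a single limit measure. Each linear form is constant in one direction, and translating the square in that direction shows that the corresponding coordinate is independent of the others. This replaces all the correlation estimates and the theorem on cubes. It also gives the asymptotic number of solutions with $(n,m)\in[N]^2$.
* **Necessity.** One random set, in which membership is decided by two coin tosses, avoids any given nontrivial relation $y=\alpha x+\beta$ with $\alpha>0$, including translations.

The inductive step in Section 2 adapts Ryzhikov's joining proof of Furstenberg's multiple recurrence theorem for weakly mixing systems, as presented by de la Rue [8, §2.1.1]. That theorem concerns integrals over the space, and we do not use it. Our observation is that, with two averaging parameters, the argument applies directly to an arbitrary generic point. Two-parameter orbit averages also appear, for strictly ergodic models, in Huang, Shao and Ye [6]. The use of a random counterexample and a second moment estimate follows Fish.

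Besides Birkhoff's ergodic theorem, we need only the following textbook facts [2, §2.7].

> **(W)** Mixing implies weak mixing, which implies ergodicity. Positive powers and finite products of weakly mixing systems are weakly mixing.

Section 4 and the appendix apply the same method to two companion theorems of Fish. They are not needed for Theorem 1.

## 2. Sufficiency

The first lemma is standard.

**Lemma 2.** *Let $(Y,\rho,S)$ be an ergodic probability-preserving system. If $\nu$ is an $S$-invariant measure with $\nu\le K\rho$ for some constant $K$, then $\nu=\nu(Y)\rho$.*

*Proof.* For measurable $E$, the averages $\frac1H\sum_{h\le H}1_E\circ S^h$ tend to $\rho(E)$ almost everywhere for $\rho$, hence also for $\nu$. Each has $\nu$-integral $\nu(E)$. Bounded convergence gives $\nu(E)=\nu(Y)\rho(E)$. ∎

**Proposition 3.** *Let $A$ be a WM set with measure $\mu$. Let $L_i(n,m)=a_in+b_im+f_i$ for $i\in[k]$, where $a_i,b_i,f_i\in\mathbb N$ and the ratios $a_i/b_i$ are distinct. Then*
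$$\lambda_N:=\frac1{N^2}\sum_{(n,m)\in[N]^2}\delta_{(\xi_{L_1(n,m)},\,\dots,\,\xi_{L_k(n,m)})}\longrightarrow\mu^{\otimes k}.$$

*Proof.* By compactness, it suffices to show that every limit point $\lambda$ of $(\lambda_N)$ equals $\mu^{\otimes k}$. We first note:

> **(†)** If $(u,v)\in\mathbb Z^2$ and $c_i:=a_iu+b_iv\ge0$ for all $i$, then $\lambda$ is invariant under $T^{c_1}\times\dots\times T^{c_k}$.

Indeed, applying this continuous map to $\lambda_N$ replaces the square $[N]^2$ by its translate by $(u,v)$. This changes only $O(N)$ of the $N^2$ terms.

We now induct on $k$.

*The case $k=1$.* Put $K=a_1+b_1+f_1$. On $[N]^2$, the form $L_1$ has values in $[KN]$ and takes each value at most $N$ times. Hence
$$\lambda_N\le K\cdot\frac1{KN}\sum_{r\le KN}\delta_{\xi_r},$$
and (1) gives $\lambda\le K\mu$. By (†) with $(u,v)=(1,0)$, the measure $\lambda$ is invariant under $T^{a_1}$. This map is ergodic for $\mu$ by (W), so $\lambda=\mu$ by Lemma 2.

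*The case $k>1$.* Relabel so that $a_k/b_k$ is the smallest ratio, and take $(u,v)=(b_k,-a_k)$. Then $c_k=0$, and $c_i>0$ for $i<k$. By (†), $\lambda$ is invariant under $S\times\mathrm{id}$, where
$$S=T^{c_1}\times\dots\times T^{c_{k-1}}.$$
By (W), $S$ is ergodic for $\rho=\mu^{\otimes(k-1)}$. By induction, the two marginals of $\lambda$ on $\Omega^{k-1}\times\Omega$ are $\rho$ and $\mu$.

Fix a Borel set $F\subset\Omega$. The measure $E\mapsto\lambda(E\times F)$ is $S$-invariant, is at most $\rho$, and has total mass $\mu(F)$. Lemma 2 gives $\lambda(E\times F)=\rho(E)\mu(F)$. Thus $\lambda=\mu^{\otimes k}$. ∎

**Proof of (ii) ⇒ (i).** Suppose there are $s$ distinct forms among the $a_in+b_im+f_i$. By $(*)$, they have distinct ratios $a_i/b_i$. Apply Proposition 3 to these forms and to the cylinder $C^s$. This gives
$$\frac1{N^2}\,\#\{(n,m)\in[N]^2:\ na+mb+f\in A^k\}\longrightarrow\mu(C)^s>0 .$$
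In particular, $V\cap A^k\ne\emptyset$. ∎

## 3. Necessity

**Lemma 4.** *Let $\phi(x)=\alpha x+\beta$, where $\alpha,\beta\in\mathbb Q$ and $\alpha>0$. If $\phi$ is not the identity, there is a WM set $A$ such that $\phi(n)\notin A$ for every $n\in A$.*

*Proof.* Toss independent fair coins $\varepsilon(q)\in\{0,1\}$, one for each $q\in\mathbb Q$, and put
$$A=\{n\in\mathbb N:\ \varepsilon(n)=1,\ \varepsilon(\phi(n))=0\}.$$
If $n\in A$, then $\varepsilon(\phi(n))=0$, so $\phi(n)\notin A$. We show that $A$ is almost surely a WM set.

Let $W\subset\Omega$ be a cylinder prescribing the first $\ell$ coordinates. The event $E_n=\{\xi_n\in W\}$ depends only on the coins at
$$n+j\quad\text{and}\quad\phi(n+j)\qquad(0\le j<\ell). \tag{2}$$
There is a mixing measure $\mu$, not depending on $W$, such that $\mu(C)=1/4$ and $\mathbb P(E_n)=\mu(W)$ for all large $n$:

* If $\phi$ is translation by an integer $\beta\ne0$, then $1_A$ is a stationary process. Let $\mu$ be its law. It is mixing, because blocks more than $|\beta|$ apart depend on disjoint sets of coins.
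* Otherwise, for each integer $h$ the equation $\phi(x)=x+h$ has at most one solution. Hence the $2\ell$ points in (2) are distinct for large $n$. Let $\mu$ be the Bernoulli measure with $\mu(C)=1/4$.

Since $\phi$ is injective, each coin is used by at most $2\ell$ of the events $E_n$. So each $E_n$ shares a coin with at most $4\ell^2$ of these events, and $X_N=\sum_{n\le N}1_{E_n}$ has variance at most $4\ell^2N$. By Chebyshev's inequality and the Borel–Cantelli lemma, $X_N/N\to\mu(W)$ almost surely along the squares $N=M^2$. Since $X_N$ is nondecreasing and $(M+1)^2/M^2\to1$, the same holds along all $N$. There are countably many cylinders, so (1) holds almost surely. ∎

**Proof of (i) ⇒ (ii).** Let $U=\ker B\subset\mathbb Q^k$.

*Choice of $f$ and $a$.* Deleting finitely many elements from a WM set leaves a WM set. So (i) gives a point $f\in V\cap\mathbb N^k$, and then a point $g\in V\cap\mathbb N^k$ with all coordinates greater than $\max_i f_i$. Put $a=g-f\in U\cap\mathbb N^k$.

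*Choice of $b$.* Consider the linear functionals $D_{ij}(v)=a_iv_j-a_jv_i$ on $U$. A vector space over $\mathbb Q$ is not a finite union of proper subspaces. Hence there is $b\in U$ such that $D_{ij}(b)\neq0$ whenever $D_{ij}$ is not identically zero on $U$. All the $D_{ij}$ vanish at $a$. So, after clearing denominators and adding a large multiple of $a$, we may assume $b\in\mathbb N^k$. Clearly $na+mb+f\in V$ for all $n,m$.

*Verification of $(*)$.* Suppose $a_ib_j=a_jb_i$. Then $D_{ij}$ vanishes on $U=V-f$, so every $x\in V$ satisfies
$$x_j=\phi(x_i),\qquad\text{where}\quad\phi(y)=f_j+\frac{a_j}{a_i}(y-f_i).$$
If $\phi$ were not the identity, the WM set of Lemma 4 would contradict (i). Hence $a_i=a_j$ and $f_i=f_j$, and then $b_i=b_j$. ∎

This completes the proof of Theorem 1.

## 4. Normal sets

A set is *normal* if (1) holds with $\mu$ the Bernoulli $(\frac12,\frac12)$ measure. The same proof gives Fish's characterization for this smaller class.

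**Theorem 5** ([4, Theorem 1.3.2]). *Theorem 1 remains true if "WM" is replaced by "normal" and the conclusion of $(*)$ is weakened to $(a_i,b_i)=(a_j,b_j)$.*

*Proof.* For sufficiency, let $\ell=\max_i f_i$. Apply Proposition 3 to the distinct forms among the $a_in+b_im+1$, using the cylinder $\{\omega_1=\dots=\omega_\ell=1\}$ in place of $C$. This gives $n,m$ with $a_in+b_im+[\ell]\subset A$ for all $i$.

For necessity, the argument of Section 3 applies once we know that the set in Lemma 4 can be taken normal when $\alpha\neq1$. Here we use Fish's idea of alternating along chains.

Let $x_0$ be the fixed point of $\phi$. Every other two-sided orbit of $\phi$ in $\mathbb Q$ has the form $\{x_0+\alpha^jq:j\in\mathbb Z\}$ with $q\ne0$. Colour each such orbit alternately black and white, choosing between the two colourings by an independent fair coin. Let $A$ be the set of black natural numbers. Then $A$ contains no pair $n,\phi(n)$.

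Let $W$, $\ell$, $E_n$ and $X_N$ be as in Lemma 4. For large $n$, the numbers $n,\dots,n+\ell-1$ lie in different orbits, so $\mathbb P(E_n)=2^{-\ell}$. Each orbit contains $O(\log N)$ elements of $[N+\ell]$, uniformly over orbits, so $X_N$ has variance $O(N\log N)$. The last paragraph of the proof of Lemma 4 now shows that $A$ is almost surely normal. ∎

## Appendix. The polynomial system

The thesis also treats a polynomial system. Passing to a limit measure first removes the theorem on cubes from that proof too. Like Fish, we use Bergelson's PET induction [1], which is written out in Step 2.

**Theorem 6** ([3, Theorem 1.4.2]). *Let $p_1,\dots,p_k\in\mathbb Z[z]$ have a common degree $D\ge1$, positive leading coefficients and nonconstant pairwise differences. Then every WM set $A$ contains $x,z,y_1,\dots,y_k$ with $x+y_i=p_i(z)$ for all $i$.*

*Proof.* **Step 1: the limit.** Let $T$ now be the shift on $\{0,1\}^{\mathbb Z}$, and let $\eta=1_{A\cup(-A)}$. The forward orbit of $\eta$ equidistributes for the two-sided extension $\mu_+$ of $\mu$. The backward orbit equidistributes for its mirror image $\mu_-$. Weak mixing can be checked on cylinders, so both measures are weakly mixing for $T$, and hence for every nonzero power of $T$.

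Let $P$ be the set of integer polynomials of degree at most $D$. Choose $(x,z)$ uniformly from
$$R_N=\{(x,z)\in\mathbb Z^2:\ 1\le x\le N^D/2,\ N<z\le 2N\},$$
and put $Z=T^z\eta$ and $Y_q=T^{q(z)-x}\eta$ for $q\in P$. Along a subsequence of $N$, the joint law of these countably many variables converges. From now on $Z$ and $Y_q$ denote the limit variables. They have three properties.

(a) The law of $Y_q$ is $\mu_+$ if the coefficient of $z^D$ in $q$ is positive, and $\mu_-$ otherwise.

(b) We have $Y_{q+c}=T^cY_q$ for $c\in\mathbb Z$. Also, $(Z,(TY_q)_q)$ has the same law as $(Z,(Y_q)_q)$.

(c) Fix $p\in P$ and an integer $h\ge0$, and put $q^h(z)=p(z)+(q-p)(z+h)$. Then $(Y_{q^h})_q$ has the same law as $(Y_q)_q$.

For (a), fix $z$. Then $q(z)-x$ runs over $\lfloor N^D/2\rfloor$ consecutive integers of size $O(N^D)$. In the first case they are all positive for large $N$. In the second, all but $o(N^D)$ are negative. Subtracting two initial orbit sums gives equidistribution on such intervals, uniformly in $z$.

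The equalities of laws in (b) and (c) come from the bijections
$$(x,z)\mapsto(x-1,z)\qquad\text{and}\qquad(x,z)\mapsto(x+p(z+h)-p(z),\,z+h).$$
Each moves only $o(|R_N|)$ points out of $R_N$.

**Step 2: independence.** Call a finite set $Q\subset P$ *admissible* if the differences of its distinct elements are nonconstant. We claim that the variables $Y_q$, $q\in Q$, are then independent.

For $p\in Q$, define the weight of $(Q,p)$ to be $(w_D,\dots,w_1)$. Here $w_e$ is the number of distinct leading coefficients among the polynomials $q-p$, $q\in Q$, of degree $e$. We induct on the weight in lexicographic order, which is a well-ordering. The case $Q=\{p\}$ is trivial. Otherwise put
$$Q'=Q\setminus\{p\},\qquad Q_h=Q'\cup\{q^h:\ q\in Q',\ \deg(q-p)\ge2\}.$$

For large $h$, the listed polynomials have nonconstant pairwise differences. Indeed, $q^h-r^h=(q-r)(z+h)$. Moreover, the derivative of $q^h-r$ at $0$ is $(q-p)'(h)-(r-p)'(0)$, which is nonzero for large $h$ when $\deg(q-p)\ge2$.

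Choose $\tilde p\in Q'$ with $e=\deg(\tilde p-p)$ minimal. The polynomials $q^h-p$ and $q-p$ have the same leading term. Subtracting $\tilde p-p$ preserves leading terms of degree above $e$. In degree $e$, it shifts all leading coefficients by the same amount and cancels exactly one of them. So $(Q_h,\tilde p)$ has smaller weight than $(Q,p)$. By induction, the $Y_q$ with $q\in Q_h$ are independent for large $h$.

Take bounded real Borel functions $g_q$, $q\in Q$, and put
$$G_h=\prod_{q\in Q'}g_q(Y_{q^h}),\qquad \gamma=\prod_{q\in Q'}\mathbb E\,g_q(Y_q).$$
By (c), the sequence $(G_h)$ is stationary. Its mean is $\gamma$, since $Q'\subset Q_h$. If $q-p$ is linear with slope $c_q$, then $Y_{q^h}=T^{c_qh}Y_q$ by (b). Hence, for large $h$,
$$\mathbb E[G_0G_h]=\prod_{\deg(q-p)\ge2}\big(\mathbb E\,g_q(Y_q)\big)^2\prod_{\deg(q-p)=1}\mathbb E\big[g_q(Y_q)\,g_q(T^{c_qh}Y_q)\big].$$
The Cartesian product of the maps $T^{c_q}$ is ergodic by (a) and (W). So this expression has Cesàro limit $\gamma^2$. Expanding the square shows that $\frac1H\sum_{h\le H}G_h\to\gamma$ in $L^2$.

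Since $p^h=p$, property (c) shows that $\mathbb E[g_p(Y_p)G_h]$ does not depend on $h$. Averaging over $h$ gives $\mathbb E[g_p(Y_p)G_0]=\gamma\,\mathbb E\,g_p(Y_p)$. This proves the claim.

**Step 3: conclusion.** By Step 2, $Y=(Y_0,Y_{p_1},\dots,Y_{p_k})$ has law $\mu_-\otimes\mu_+^{\otimes k}$, which is ergodic for $T\times\dots\times T$. By (b), Lemma 2 applies to the measure $E\mapsto\mathbb P(Y\in E,\ Z(0)=1)$. So, with probability $\mu(C)^{k+2}>0$, all of $Z,Y_0,Y_{p_1},\dots,Y_{p_k}$ have a $1$ at the origin.

This is a cylinder event. Hence, for arbitrarily large $N$, some $(x,z)\in R_N$ has $z$, $x$ and all the $p_i(z)-x$ in $A\cup(-A)$. For large $N$ these numbers are positive, so they lie in $A$. ∎

## References

1. V. Bergelson, *Weakly mixing PET*, Ergodic Theory Dynam. Systems 7 (1987), 337–349.
2. M. Einsiedler and T. Ward, *Ergodic Theory with a View towards Number Theory*, Graduate Texts in Mathematics 259, Springer, 2011.
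3. A. Fish, *Ramsey properties of subsets of $\mathbb N$*, Ph.D. thesis, Hebrew University; arXiv:0711.3050.
4. A. Fish, *Solvability of linear equations within weak mixing sets*, Israel J. Math. 184 (2011); arXiv:0704.0600.
5. B. Host and B. Kra, *Nonconventional ergodic averages and nilmanifolds*, Ann. of Math. 161 (2005), 397–488.
6. W. Huang, S. Shao and X. Ye, *Pointwise convergence of multiple ergodic averages and strictly ergodic models*, J. Anal. Math. 139 (2019).
7. J. Konieczny, *Weakly mixing sets of integers and polynomial equations*, arXiv:1602.00343.
8. T. de la Rue, *An introduction to joinings in ergodic theory*, Discrete Contin. Dyn. Syst. 15 (2006); arXiv:math/0507429.
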